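# Exact results for hemisphere partition functions beyond the Higgs phase

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the hemisphere partition function of 2d $\mathcal N=(2,2)$ gauge theories with an arbitrary compact connected gauge group and quasi-symmetric matter. We do not assume a Higgs phase, so strongly coupled theories with semisimple gauge group are included. At the value of the FI parameter where the phases meet, we express the partition function of every B-brane through finitely many open string indices and integrals over polytopes. This determines exactly which brane charges it detects. At the same value we prove that the sphere partition function factorizes into hemisphere partition functions and the inverse cylinder index. We also show that the determinant of the hemisphere overlaps is, up to elementary factors, a product of gamma functions that can be read off from the index.

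## 1. Introduction and summary

The central charge of a B-brane $\mathcal B$ in a gauged linear sigma model is computed by the partition function on a hemisphere. Honda and Okuda [1], Hori and Romo [2], and Sugishita and Terashima [3] reduced this quantity to a Mellin–Barnes integral. In [1] it is interpreted as an overlap $\langle\mathcal B|f\rangle$ with the state created by a twisted chiral operator $f$. It is argued there that in a geometric phase the overlap depends only on the K theory class of $\mathcal B$. It is also argued that the sphere partition function [4] can be rebuilt from such overlaps and the cylinder index.

Both claims are examined in [1] by summing residues at large Fayet–Iliopoulos (FI) parameter $\zeta$. This method does not reach the region between the phases. It does not apply at all to a semisimple gauge group, which has no FI parameter. Even in a geometric phase, it leaves open whether the overlaps determine the class of the brane.

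In this paper we address these questions for *quasi-symmetric* matter, meaning that the weights on each line through the origin sum to zero. This class contains all self-dual representations, all $\mathcal N=(4,4)$ theories, and all $U(1)$ models of Calabi–Yau type. The method is to rotate the contour from the imaginary to the real Cartan subalgebra. The gamma functions can then be traded for reciprocal gamma functions, whose Fourier transform has compact support.

Let $\Omega$ be the set of highest weights allowed by the grade restriction rule, let $N=|\Omega|$, and let $\mathcal W_\lambda$ be the corresponding Wilson lines. Let $\chi$ be the open string index, a rational function of $x_a=e^{2\pi i m_a}$, where $m_a$ are the twisted masses. Put $H_{\nu\lambda}=\chi(\mathcal W_\nu,\mathcal W_\lambda)$. We write $\zeta_0$ for the value of $\zeta$ where the phases meet. For a semisimple group $\zeta=\zeta_0=0$ automatically. Precise definitions are in Section 2. Our results are as follows.

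**I. All branes.** At $\zeta=\zeta_0$ and for any theta angle, the hemisphere partition function extends to every B-brane, and

$$
\langle\mathcal B|f\rangle=\sum_{\nu\in\Omega}\chi(\mathcal W_\nu,\mathcal B)\,\langle\mathcal K_\nu|f\rangle .\tag{1.1}
$$

The $\langle\mathcal K_\nu|f\rangle$ are explicit integrals over polytopes and are linearly independent as functionals of $f$. Hence two branes have the same overlaps if and only if their $N$ indices agree.

**II. The sphere.** At $\zeta=\zeta_0$ and for any theta angle,

$$
\langle g|f\rangle=e^{-\pi i\mathsf m}\sum_{\lambda,\nu\in\Omega}\langle g|\mathcal W_\lambda\rangle\,(H^{-1})_{\nu\lambda}\,\langle\mathcal W_\nu|f\rangle ,\tag{1.2}
$$

where $\mathsf m$ is the sum of the masses of all chiral fields.

**III. The determinant.** There are finitely many nonzero integers $n_\beta$, with $\beta\in\mathbb Z_{\ge0}^k\setminus\{0\}$, such that for any operators $f_1,\dots,f_N$

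$$
\det H=\prod_\beta(1-x^\beta)^{-n_\beta},\qquad
\det\langle\mathcal W_\lambda|f_i\rangle=P(m)\,e^{b\cdot m}\prod_\beta\Gamma(\beta\cdot m)^{n_\beta}.\tag{1.3}
$$

Here $b$ does not depend on the $f_i$, and $P$ is a rational function whose degree is bounded by (5.6). This holds at $\zeta=\zeta_0$ for any theta angle. For a regular theta angle it holds for all $\zeta$, and $P$ is a polynomial.

We take the localization formulas of [1] as our starting point and prove I–III as statements about those integrals. We do not extend I and II away from $\zeta_0$, and we do not compute $b$ or the coefficients of $P$ in general.

The grade restriction rule originates in [5], and its relation to convergence of the hemisphere integral was found in [2]. Eager, Hori, Knapp and Romo [6] recently developed it for several non-abelian models, including their strongly coupled phases. The quasi-symmetric condition and the window we use are due to Špenko and Van den Bergh [7] and Halpern-Leistner and Sam [8].

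For abelian groups much is known. Aleshkin and Liu [9] matched the hemisphere integral with central charges in the phases. Bases of Mellin–Barnes integrals were studied in [10,11], where the value $\zeta_0$ also appears, and the invariant pairings on them in [12]. Factorization of the sphere in geometric phases is discussed in [1,2]. The one-variable form of our real integrals is due to Ramanujan [13], and Cohl and Volkmer [14] combined it with Poisson summation.

Gamma-product determinants have a long history, including the general results of Varchenko and of Loeser and Sabbah [15], and the formulas for particular classical groups in [16,17]. What is new here is the treatment of an arbitrary group, including singular theta angles and theories with no phases, with a single matrix $H$ controlling all three quantities.

Section 2 fixes the set-up. Sections 3, 4 and 5 derive I, II and III, and Section 6 gives examples. Appendix A contains estimates, and Appendix B proves a rationality statement used in Section 5.

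## 2. Gauge theories with quasi-symmetric matter

### 2.1. Bulk and boundary data

Let $G$ be a compact connected Lie group of rank $r$, with weight lattice $\Lambda$, cocharacter lattice $\Lambda^\vee$ and Weyl group $W$. There are $n_+$ positive roots, with half-sum $\rho$. On $\mathfrak t=\Lambda^\vee\otimes\mathbb R$ we use the measure for which $\Lambda^\vee$ has covolume one. The parameter $t=\zeta-i\theta$ is a Weyl invariant element of $\Lambda\otimes\mathbb C$, and $\bar t=\zeta+i\theta$.

The matter representation is $V=\bigoplus_{a=1}^kV_a$, and $V_a$ has complexified twisted mass $m_a$. We list the weights $w_j$ of $V$ with multiplicity and write $m_j$ for their masses. We assume that the weights span $\Lambda\otimes\mathbb R$ and are quasi-symmetric. In particular $\sum_jw_j=0$.

The physical region is $\operatorname{Re}m_a>0$. We treat the $m_a$ as independent. A superpotential only restricts them to an affine subspace, and our identities restrict to it wherever their terms are finite.

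Put $z^w=e^{2\pi i w\cdot\sigma}$, $x_j=e^{2\pi im_j}$, $\mathsf m=\sum_jm_j$ and

$$
\Delta=\prod_{\alpha>0}\alpha\cdot\sigma,\qquad
\Gamma_V=\prod_j\Gamma(w_j\cdot\sigma+m_j),\qquad
D_V=\prod_j\frac1{\Gamma(1-w_j\cdot\sigma-m_j)} .
$$

For a Weyl invariant polynomial $f$, the result of [1] is

$$
\langle\mathcal B|f\rangle=\frac1{|W|}\int_{i\mathfrak t}\frac{d^r\sigma}{(2\pi i)^r}\,
\mathrm{ch}_{\mathcal B}\;e^{t\cdot\sigma}f\,\Delta\,\Gamma_V\prod_{\alpha>0}\frac{\sin\pi\alpha\cdot\sigma}{-\pi}.\tag{2.1}
$$

Here $\mathrm{ch}_{\mathcal B}(z,x)=\operatorname{Str}e^{-2\pi i(\sigma+m)}$ is the character of the Chan–Paton space. A Dirichlet condition on a chiral field multiplies it by $1-x_jz^{w_j}$, because

$$
\Gamma(s)\,(1-e^{2\pi is})=\frac{-2\pi i\,e^{\pi is}}{\Gamma(1-s)}.\tag{2.2}
$$

The Wilson line $\mathcal W_\lambda$ has Neumann conditions and carries the irreducible representation $L_\lambda$ of highest weight $\lambda$. Every $\mathrm{ch}_{\mathcal B}$ is a finite combination of the $\mathrm{ch}_{\mathcal W_\lambda}$, with coefficients that depend only on $x$. The Weyl character formula gives

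$$
\langle\mathcal W_\lambda|f\rangle=(2\pi i)^{-n_+}Z_{\lambda+\rho}(\Delta f),\qquad
Z_\mu(h)=\int_{i\mathfrak t}\frac{d^r\sigma}{(2\pi i)^r}\,e^{(t-2\pi i\mu)\cdot\sigma}\,h\,\Gamma_V .\tag{2.3}
$$

We use $Z_\mu(h)$ for $\mu\in\Lambda+\rho$ and any polynomial $h$.

### 2.2. The window and the index

Define

$$
\nabla=\sum_j\left[-\tfrac14,\tfrac14\right]w_j,\qquad
\Omega_T=\Big\{\mu\in\Lambda+\rho:\ \frac\theta{2\pi}+\mu\in\operatorname{int}\nabla\Big\}.
$$

The *window* $\Omega$ is the set of dominant $\lambda\in\Lambda$ with $\lambda+\rho\in\Omega_T$. Each element of $\Omega_T$ is either fixed by a reflection or equal to $\tau(\lambda+\rho)$ for unique $\tau\in W$ and $\lambda\in\Omega$.

We call $\theta$ *regular* if no point of $\theta/2\pi+\rho+\Lambda$ lies on an affine hyperplane containing a facet of $\nabla$. Regularity is assumed only where stated.

The open string index is

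$$
\chi(\mathcal B_1,\mathcal B_2)=\int_G\frac{\mathrm{ch}_{\mathcal B_1}(z^{-1},x^{-1})\,\mathrm{ch}_{\mathcal B_2}(z,x)}{\prod_j(1-x_jz^{w_j})},\qquad |x_a|<1,
$$

with normalized Haar measure. In particular $\chi(\mathcal W_\nu,\mathcal W_\lambda)$ is the Hilbert series of $\operatorname{Hom}_G(L_\nu,L_\lambda\otimes\mathbb C[V])$. It is therefore a polynomial with integer coefficients divided by a product of factors $1-x^\beta$. The matrix $H$ is the identity at $x=0$.

Expand $\prod_j(1-x_jz^{w_j})^{-1}=\sum_{\kappa\in\Lambda}p_\kappa(x)z^\kappa$. The coefficients are Weyl invariant, and the Weyl integration formula gives

$$
\chi(\mathcal W_\nu,\mathcal W_\lambda)=\sum_{\tau\in W}\operatorname{sgn}(\tau)\,p_{\lambda+\rho-\tau(\nu+\rho)}.\tag{2.4}
$$

### 2.3. Pairs of gamma functions

Write each nonzero $w_j$ as a positive integer $q_j$ times a primitive vector, and set

$$
\zeta_0=-\sum_{w_j\ne0}w_j\log q_j .
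$$

This vector is Weyl invariant, so it vanishes if $G$ is semisimple.

The Gauss multiplication formula splits $\Gamma(w_j\cdot\sigma+m_j)$ into $q_j$ gamma functions of the primitive vector. By quasi-symmetry each primitive vector occurs as often as its negative, so the factors can be paired:

$$
\begin{aligned}
e^{\zeta_0\cdot\sigma}\,\Gamma_V&=\gamma(m)\prod_{i=1}^n\Gamma(\xi_i+u_i\cdot\sigma)\,\Gamma(\eta_i-u_i\cdot\sigma),\\
e^{\zeta_0\cdot\sigma}D_V&=\frac1{\gamma(1-m)}\prod_{i=1}^n\frac1{\Gamma(1-\xi_i-u_i\cdot\sigma)\,\Gamma(1-\eta_i+u_i\cdot\sigma)} .
\end{aligned}\tag{2.5}
$$

The $u_i\in\Lambda$ are primitive. Each $\xi_i$ and $\eta_i$ has the form $(m_j+l)/q_j$ with $0\le l<q_j$, and

$$
\gamma(m)=\prod_{w_j\neq0}(2\pi)^{(1-q_j)/2}q_j^{\,m_j-1/2}\prod_{w_j=0}\Gamma(m_j).
$$

By $1-m$ we mean the masses $1-m_a$. After reordering factors, $m\to1-m$ acts as $(\xi,\eta)\to(1-\xi,1-\eta)$. In this notation $\nabla=\sum_i[-\frac12,\frac12]u_i$.

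We put $\theta_\mu=\theta+2\pi\mu$ and $d=n-r$. From now on $\zeta=\zeta_0$ unless stated otherwise.

## 3. The hemisphere partition function on the real contour

### 3.1. Rotation of the contour

For $\pi/2\le\varphi\le\pi$, let $\mathcal A_\varphi$ be the set of masses with $\operatorname{Im}(e^{-i\varphi}m_a)<0$ for all $a$. Thus $\mathcal A_{\pi/2}$ is the physical region and $\mathcal A_\pi$ is the region $\operatorname{Im}m_a>0$. If $m\in\mathcal A_\varphi$, the contour $e^{i\varphi}\mathfrak t$ meets no pole of $\Gamma_V$. On it, (A.1) gives

$$
\big|e^{(t-2\pi i\mu)\cdot\sigma}\Gamma_V\big|\le C\prod_i(1+|u_i\cdot\sigma|)^{\operatorname{Re}(\xi_i+\eta_i)-1}
\exp\Big(\theta_\mu\cdot\operatorname{Im}\sigma-\pi\sum_i|u_i\cdot\operatorname{Im}\sigma|\Big).\tag{3.1}
$$

The support function of $2\pi\nabla$ is $v\mapsto\pi\sum_i|u_i\cdot v|$. So for $\mu\in\Omega_T$ and $\varphi<\pi$ the integrand decays exponentially. At $\varphi=\pi/2$ this is true for every $\zeta$.

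At $\varphi=\pi$ the exponential in (3.1) is absent for every $\mu$. The integral then converges once all $\operatorname{Re}m_a$ are sufficiently negative, depending on $\deg h$. We abbreviate this condition as $\operatorname{Re}m\ll0$.

For $\mu\in\Omega_T$ the integral does not depend on the allowed angle. Indeed, if $F$ is the integrand, then $c^r\int_{\mathfrak t}F(cv)\,d^rv$ is holomorphic in $c$ and invariant under positive rescaling of $c$, so it is constant. Dominated convergence extends this to $\varphi=\pi$ when $\operatorname{Re}m\ll0$.

We therefore define $\langle\mathcal B|f\rangle$ for an arbitrary brane by (2.1) on the contour $e^{i\pi}\mathfrak t$, for $\operatorname{Im}m_a>0$ and $\operatorname{Re}m\ll0$. For branes made of Wilson lines in the window, this is the analytic continuation of the physical integral. For other branes it is an extension of that integral, and the choice of sign of $\operatorname{Im}m_a$ is part of the definition.

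### 3.2. Integrals over polytopes

Consider

$$
R_\mu(h)=\int_{\mathfrak t}d^r\sigma\;e^{(t-2\pi i\mu)\cdot\sigma}\,h\,D_V ,
$$

which converges for $\operatorname{Re}m\ll0$ by (A.2). Let $\psi(y)=e^{\xi y}(1+e^y)^{-\xi-\eta}$, with the principal branch on $|\operatorname{Im}y|<\pi$. The beta integrals of Euler and Cauchy read

$$
\begin{aligned}
\Gamma(\xi+s)\Gamma(\eta-s)&=\Gamma(\xi+\eta)\int_{\mathbb R+i\vartheta}\psi(y)\,e^{sy}dy,\\
\frac1{\Gamma(1-\xi-s)\Gamma(1-\eta+s)}&=\frac1{2\pi\,\Gamma(1-\xi-\eta)}\int_{-\pi}^{\pi}\psi(i\vartheta)\,e^{is\vartheta}d\vartheta .
\end{aligned}
$$

The first holds for $s\in i\mathbb R$, $|\vartheta|<\pi$ and $\operatorname{Re}\xi,\operatorname{Re}\eta>0$. The second holds for $\operatorname{Re}(\xi+\eta)<1$.

Let $\Psi(y)=\prod_i\psi_i(y_i)$ and $u(y)=\sum_iy_iu_i$. Let $\varpi$ be the constant $d$-form on the fibers of $u$ obtained by dividing $d^ny$ by the volume form of $\Lambda$. Define

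$$
C_\mu=\{i\vartheta:\ \vartheta\in(-\pi,\pi)^n,\ u(\vartheta)=\theta_\mu\}.
$$

This open polytope is non-empty exactly when $\mu\in\Omega_T$. In that case choose a point $y_\mu\in C_\mu$ and put $F_\mu=y_\mu+(\ker u\cap\mathbb R^n)$. Fourier inversion applied to (2.5) gives

$$
R_\mu(1)\doteq\frac{\int_{C_\mu}\Psi\,\varpi}{\gamma(1-m)\prod_i\Gamma(1-\xi_i-\eta_i)},\qquad
Z_\mu(1)\doteq\gamma(m)\prod_i\Gamma(\xi_i+\eta_i)\int_{F_\mu}\Psi\,\varpi .\tag{3.2}
$$

Here and below, $\doteq$ means equality up to a nonzero numerical factor independent of $\mu$ and of the masses.

Polynomial insertions reduce to shifts. Since the $u_i$ span, any $h$ is a combination of products of Pochhammer symbols $\prod_i(\xi_i+u_i\cdot\sigma)_{k_i}$. The coefficients are polynomials in $\xi$ of degree at most $\deg h-\sum_ik_i$. Up to a sign, inserting such a product in either line of (2.5) replaces $\xi_i$ by $\xi_i+k_i$.

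We draw three consequences.

**Support.** $R_\mu(h)=0$ unless $\mu\in\Omega_T$.

**Continuation.** The integrand on $C_\mu$ is an entire function times $\prod_i\cos(\vartheta_i/2)^{-\xi_i-\eta_i}$. By the theorem on complex powers of real analytic functions [18], the integral is meromorphic in $(\xi,\eta)$. Its poles lie on hyperplanes $\sum_il_i(\xi_i+\eta_i)\in\mathbb Z$, where the $l_i$ are non-negative integers, not all zero. Thus $R_\mu(h)$ is meromorphic in $m$, and is holomorphic on $\mathcal A_\pi$.

**Regular theta angle.** If $\theta$ is regular, $R_\mu(h)$ is entire in $m$. To see this, take a face of the cube $[-\pi,\pi]^n$ whose image under $u$ is not full-dimensional. That image lies in a $2\pi\Lambda$-translate of a facet hyperplane of $2\pi\nabla$, so it does not contain $\theta_\mu$. The slice $u(\vartheta)=\theta_\mu$ is therefore transverse to all faces. At each boundary point, those functions $\pi\mp\vartheta_i$ that vanish form part of a coordinate system. The poles of the integral are then cancelled by $\prod_i\Gamma(1-\xi_i-\eta_i)^{-1}$.

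### 3.3. Results for the hemisphere partition function

By (2.2) and $\sum_jw_j=0$,

$$
\Gamma_V=(-2\pi i)^{\dim V}e^{\pi i\mathsf m}\,\frac{D_V}{\prod_j(1-x_jz^{w_j})}.
$$

On the real contour $|z^{w_j}|=1$ and $|x_j|<1$, so the geometric series converge uniformly. Integrating term by term and using the support property, we get

$$
Z_\mu(h)=A\sum_{\mu'\in\Omega_T}p_{\mu-\mu'}(x)\,R_{\mu'}(h),\qquad A=(-2\pi i)^{\dim V-r}e^{\pi i\mathsf m},\tag{3.3}
$$

for every $\mu\in\Lambda+\rho$. The factor $(-1)^r$ in $A$ comes from the orientation of $e^{i\pi}\mathfrak t$.

For $h=\Delta f$ we have $R_{\tau\mu'}(h)=\operatorname{sgn}(\tau)R_{\mu'}(h)$. Weights fixed by a reflection drop out, and the others combine into (2.4). By linearity in $\mathrm{ch}_{\mathcal B}$ we obtain (1.1), with

$$
\langle\mathcal K_\nu|f\rangle=(2\pi i)^{-n_+}A\,R_{\nu+\rho}(\Delta f).\tag{3.4}
$$

The right side of (1.1) continues every overlap meromorphically to all masses.

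The brane $\mathcal K_\nu$ is the Wilson line $L_\nu$ with Dirichlet conditions on all chiral fields, for which $\chi(\mathcal W_\lambda,\mathcal K_\nu)=\delta_{\lambda\nu}$. The support property says that Dirichlet branes outside the window have vanishing overlaps.

### 3.4. The charges seen by the partition function

Fix any $t$, with $\zeta$ arbitrary, and any $m$ in the physical region. The functionals $\langle\mathcal W_\lambda|\,\cdot\,\rangle$ for $\lambda\in\Omega$ are then linearly independent.

Suppose that $\sum_\lambda c_\lambda\langle\mathcal W_\lambda|f\rangle=0$ for all $f$. The corresponding integrand in (2.1), without $f$, is Weyl invariant and decays exponentially. By symmetrization all its polynomial moments vanish. Its Fourier transform is analytic near the real subspace and has zero Taylor series, so the integrand vanishes. Independence of characters gives $c_\lambda=0$.

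Now return to $\zeta=\zeta_0$, and take $\operatorname{Re}m_a>0$ and $\operatorname{Im}m_a>0$. All terms in

$$
\langle\mathcal W_\lambda|f\rangle=\sum_{\nu\in\Omega}H_{\nu\lambda}\,\langle\mathcal K_\nu|f\rangle\tag{3.5}
$$

are finite, and the left side has rank $N$. Hence the $\langle\mathcal K_\nu|\,\cdot\,\rangle$ are independent, and

$$
\det H\ne0\quad\text{for}\quad0<|x_a|<1.\tag{3.6}
$$

It follows from (1.1) that all overlaps of $\mathcal B$ vanish identically in $m$ if and only if $\chi(\mathcal W_\nu,\mathcal B)=0$ for every $\nu\in\Omega$. This completes the proof of I.

The independence also gives a converse to the K theory statement of [1]. Two complexes of window Wilson lines with the same overlaps have the same Chan–Paton character. They therefore have the same class in the equivariant K theory of every phase.

## 4. Factorization of the sphere partition function

### 4.1. The sum over fluxes

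Put $\sigma_\pm=\sigma\pm B/2$. The two-point function on the sphere [1,4] is

$$
\langle g|f\rangle=\frac{c\,(-1)^{n_+}}{|W|}\sum_{B\in\Lambda^\vee}(-1)^{2\rho\cdot B}\int_{i\mathfrak t}\frac{d^r\sigma}{(2\pi i)^r}\;
e^{t\cdot\sigma_-}(\Delta f\,\Gamma_V)(\sigma_-)\;e^{\bar t\cdot\sigma_+}(\Delta g\,D_V)(\sigma_+).\tag{4.1}
$$

In [1] the constant $c$ and the sign of each flux sector are left free and are fixed in examples. We use the sign $(-1)^{2\rho\cdot B}$, as in [2], and we take

$$
c=(-2\pi i)^{\dim V-\dim G}.
$$

Write $B_i=u_i\cdot B$ and $s_i^\pm=|B_i|/2\pm u_i\cdot\sigma$. By the reflection formula, the $i$-th pair in (2.5) contributes

$$
(-1)^{B_i}\,\frac{\Gamma(\xi_i+s_i^+)}{\Gamma(1-\eta_i+s_i^+)}\;\frac{\Gamma(\eta_i+s_i^-)}{\Gamma(1-\xi_i+s_i^-)} .\tag{4.2}
$$

The remaining exponential is the phase $e^{i\theta\cdot B}$.

Let $\varphi<\pi$ and $m\in\mathcal A_\varphi$. On the contour $\sigma=e^{i\varphi}v$ there are no poles. By (A.3) the integrand is bounded by a constant times

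$$
(1+|v|+|B|)^{\deg f+\deg g}\prod_{\alpha>0}\big(|\alpha\cdot v|+|\alpha\cdot B|\big)^2\prod_i\big(1+|u_i\cdot v|+|B_i|\big)^{2\operatorname{Re}(\xi_i+\eta_i)-2}.\tag{4.3}
$$

This is summable and integrable for $\operatorname{Re}m\ll0$. We define $\langle g|f\rangle$ there on the rotated contour, and elsewhere by analytic continuation.

This agrees with the physical expression whenever the latter converges by power counting, that is, whenever (4.3) is summable and integrable. Indeed, (4.3) decreases as the $\operatorname{Re}m_a$ decrease, and the integral is independent of $\varphi$ by the argument of Section 3.1.

### 4.2. Poisson resummation

Take $\operatorname{Re}m\ll0$ and $m\in\mathcal A_\varphi$ with $\varphi<\pi$. For each $B$, move the contour to $e^{i\varphi}\mathfrak t+\epsilon B/2$, with $\epsilon$ running from $0$ to $1$. Throughout this motion $s_i^\pm\in e^{i\varphi}\mathbb R+\mathbb R_{\ge0}$. So (4.2) has no poles, and (A.3) justifies the shift.

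After the shift, $\sigma_-=\sigma$ and $\sigma_+=\sigma+B$, with $\sigma\in e^{i\varphi}\mathfrak t$. The exponentials in (A.1) and (A.2) cancel because $B$ is real. We may therefore sum over $B$ before integrating.

Let $\bar R_\mu$ and $\bar Z_\mu$ denote $R_{-\mu}$ and $Z_{-\mu}$ with $\theta$ replaced by $-\theta$. Since $\nabla=-\nabla$, the function $\bar R_\mu$ also vanishes outside $\Omega_T$. Poisson summation gives a finite sum,

$$
\sum_B(-1)^{2\rho\cdot B}e^{\bar t\cdot(\sigma+B)}(hD_V)(\sigma+B)=\sum_{\mu\in\Omega_T}e^{-2\pi i\mu\cdot\sigma}\,\bar R_\mu(h).\tag{4.4}
$$

This holds first for real $\sigma$. It then holds for all $\sigma$, since both sides are entire by (A.2).

Inserting (4.4) in (4.1), the remaining integrals are the $Z_\mu(\Delta f)$. Weyl antisymmetry gives

$$
\langle g|f\rangle=c\,(-2\pi i)^{n_+}\sum_{\nu\in\Omega}\langle\mathcal W_\nu|f\rangle\,\bar R_{\nu+\rho}(\Delta g).\tag{4.5}
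$$

### 4.3. Hilbert space interpretation

The overlap $\langle g|\mathcal B\rangle$ on the opposite hemisphere is defined in [1] by (2.1), with $t\to\bar t$ and $\mathrm{ch}_{\mathcal B}(z,x)\to\mathrm{ch}_{\mathcal B}(z^{-1},x^{-1})$. The character formula, together with (3.3) and (2.4), gives

$$
\langle g|\mathcal W_\lambda\rangle=(-2\pi i)^{-n_+}\bar Z_{\lambda+\rho}(\Delta g)=(-2\pi i)^{-n_+}A\sum_{\nu\in\Omega}H_{\lambda\nu}\,\bar R_{\nu+\rho}(\Delta g).
$$

Solve this for $\bar R$ and substitute in (4.5). The prefactor is $c\,(-2\pi i)^{2n_+}A^{-1}=e^{-\pi i\mathsf m}$, since $\dim G=r+2n_+$. This proves (1.2) as an identity of meromorphic functions of $m$.

Equation (1.2) is the completeness relation proposed in [1], with the cylinder partition function

$$
\langle\mathcal W_\nu|\mathcal W_\lambda\rangle=e^{\pi i\mathsf m}H_{\lambda\nu}.
$$

The factor $e^{\pi i\mathsf m}$ turns the Dolbeault index into the Dirac index. For $U(N_c)$ our flux sign is $(-1)^{(N_c-1)\operatorname{Tr}B}$, which is the sign found in [1] for cotangent bundles of Grassmannians.

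## 5. The determinant of the overlaps

### 5.1. A bilinear relation

In Appendix B we prove that

$$
I(h,h')=\sum_{\mu\in\Omega_T}R_\mu(h)\big|_m\;Z_\mu(h')\big|_{1-m}\tag{5.1}
$$

is a rational function of $m$ of degree at most $\deg h+\deg h'+r$. The degree of a rational function is that of its numerator minus that of its denominator.

Put $\mathcal D=\det\langle\mathcal W_\lambda|f_i\rangle$ and $\mathcal E=\det\langle\mathcal K_\lambda|f_i\rangle$. We may assume $\mathcal D\not\equiv0$, since otherwise $P=0$. Such operators exist by Section 3.4. Taking determinants in (3.5), and in (5.1) with $h=\Delta f_i$ and $h'=\Delta f_j$, we find

$$
\mathcal D=\mathcal E\det H,\qquad
\mathcal E(m)\,\mathcal D(1-m)=e^{\pi iN\mathsf m}J(m).\tag{5.2}
$$

Here $J\neq0$ is rational, and $\deg J\le2\sum_i\deg f_i+N\dim G$.

For any further operator $f$, write $\langle\mathcal W_\lambda|f\rangle=\sum_ic_i(m)\langle\mathcal W_\lambda|f_i\rangle$. Pairing with the $\langle\mathcal K_\lambda|f_j\rangle$ at masses $1-m$ gives an invertible linear system for the $c_i$ with rational entries. So the $c_i$ are rational. Thus, modulo operators that vanish on all branes, the twisted chiral operators span a space of dimension exactly $N$ over $\mathbb C(m)$.

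Shifting $m_a\to m_a+1$ inserts the invariant polynomial $\prod_{w\in V_a}(w\cdot\sigma+m_a)$. Consequently $\mathcal D(m+e_a)/\mathcal D(m)$ is rational. The determinants for two choices of operators also have a rational ratio.

Let $\mathcal C_\pm=\{\pm\operatorname{Re}m_a>M\text{ for all }a\}$, with $M$ large. Then $\mathcal D$ is holomorphic on $\mathcal C_+$ and $\mathcal E$ is holomorphic on $\mathcal C_-$. By (5.2), the zeros of each in its cone lie in an algebraic hypersurface.

We will use the following observation twice.

$(*)$ *A $\mathbb Z^k$-periodic meromorphic function whose zeros and poles in one of the cones lie in an algebraic hypersurface has no zeros or poles at all.*

This holds because the part of any $\mathbb Z^k$-orbit that lies in the cone is Zariski dense.

### 5.2. Gamma factors

The Ore–Sato theorem [19] states that a compatible system of first order difference equations with nonzero rational coefficients has a solution of a standard form. That form is a rational function times an exponential times integer powers of gamma functions of affine forms with integer slopes. Hence

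$$
\mathcal D=Q(m)\,e^{b\cdot m}\,\Pi(m)\prod_l\Gamma(\ell_l\cdot m+s_l)^{\nu_l},\tag{5.3}
$$

with $Q$ rational and $\Pi$ meromorphic and periodic.

By the multiplication, reflection and recurrence formulas, we may assume that each $\ell_l\in\mathbb Z^k$ is primitive, with its first nonzero entry positive. We may also assume that the pairs $(\ell_l,\ s_l\bmod\mathbb Z)$ are distinct and that $\nu_l\ne0$.

The order of $\Pi$ along the hyperplane $\ell_l\cdot m+s_l=j$ is the same for all $j\in\mathbb Z$. For large positive $j$ this hyperplane meets $\mathcal C_+$, and $\mathcal D$, $Q$ and the gamma functions all have order zero along it. So $\Pi$ has order zero.

If $\ell_l$ had a negative entry, the hyperplanes with large negative $j$ would also meet $\mathcal C_+$. Then $\mathcal D$ would have order $-\nu_l\ne0$ on infinitely many of them, which is impossible. Therefore $\ell_l\in\mathbb Z_{\ge0}^k$.

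The gamma functions are now regular and nonzero on $\mathcal C_+$ for large $M$. By $(*)$, $\Pi$ is entire and has no zeros.

Let $\operatorname{Re}m$ range over a large cube in $\mathcal C_+$. There $\mathcal D$ is bounded by $Ce^{C|\operatorname{Im}m|}$, by (A.4). The gamma functions and their reciprocals obey bounds of the same kind. If a polynomial multiple of a holomorphic function obeys such a bound, so does the function, by Cauchy's estimate on a generic complex line. Thus $\Pi$ obeys the bound, and its Fourier series is finite.

A Laurent polynomial in $x$ with no zeros on $(\mathbb C^*)^k$ is a monomial. We absorb it in $Q$ and $e^{b\cdot m}$, and set $\Pi=1$.

### 5.3. Comparison with the index

Put $\alpha_l=e^{2\pi is_l}$ and $H_0(x)=\prod_l(1-\alpha_lx^{\ell_l})^{-\nu_l}$. From (2.2), (5.2) and (5.3),

$$
\mathcal E=Q\,e^{b\cdot m}\,\frac{H_0}{\det H}\prod_l\left[\frac{-2\pi i\,e^{\pi i(\ell_l\cdot m+s_l)}}{\Gamma(1-\ell_l\cdot m-s_l)}\right]^{\nu_l}.
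$$

The brackets are regular and nonzero on $\mathcal C_-$. By $(*)$, the rational function $H_0/\det H$ has no zeros or poles on $(\mathbb C^*)^k$, so it is a monomial. It equals $1$ at $x=0$. Hence $\det H=H_0$.

The factors of $H_0$ are irreducible and distinct. Since $\det H$ is finite and nonzero for $0<|x_a|<1$, by (3.6), we have $|\alpha_l|\le1$.

Write $\det H$ as an integer polynomial with constant term $1$, divided by factors $1-x^\beta$. Set all the $x_a$ equal in the numerator. Its reciprocal roots are algebraic integers whose conjugates all lie in the closed unit disc. By Kronecker's theorem they are roots of unity, and hence so are the $\alpha_l$.

Galois conjugate factors have equal exponents, because $\det H\in\mathbb Q(x)$. So $\det H$ is a product of integer powers of cyclotomic polynomials in the $x^{\ell_l}$. This gives the first formula in (1.3).

The multiplication formula for $\Gamma(q\,\ell\cdot m)$ matches the factorization $1-x^{q\ell}=\prod_{j=0}^{q-1}(1-e^{2\pi ij/q}x^\ell)$. The gamma product in (5.3) therefore differs from

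$$
\mathcal G(m)=\prod_\beta\Gamma(\beta\cdot m)^{n_\beta}
$$

by a rational function and an exponential. This gives the second formula in (1.3).

### 5.4. The rational prefactor

Applying (2.2) once more,

$$
\mathcal E\doteq P(m)\,e^{b\cdot m}\prod_\beta\left[\frac{e^{\pi i\beta\cdot m}}{\Gamma(1-\beta\cdot m)}\right]^{n_\beta}.\tag{5.4}
$$

With $|\beta|=\sum_a\beta_a$, the relation (5.2) becomes

$$
J\doteq e^{\pi i(\sum_\beta n_\beta\beta\cdot m-N\mathsf m)}\,P(m)P(1-m)\prod_\beta\left[\frac{\Gamma(|\beta|-\beta\cdot m)}{\Gamma(1-\beta\cdot m)}\right]^{n_\beta}.
$$

The last bracket is a polynomial of degree $|\beta|-1$. Since $J$ is rational, the exponential must be absent, and we obtain the sum rule

$$
\sum_\beta n_\beta\,\beta_a=N\dim V_a .\tag{5.5}
$$

The bound on $\deg J$ then gives

$$
\deg P\le\sum_i\deg f_i-\delta,\qquad
\delta=\frac12\Big(N(\dim V-\dim G)-\sum_\beta n_\beta\Big).\tag{5.6}
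$$

The function $P$ has no poles in the physical region, because $\mathcal D$ is holomorphic there and $\mathcal G$ is finite and nonzero. If $\theta$ is regular, $\mathcal E$ is entire, so by (5.4) any pole of $P$ lies on a hyperplane $\beta\cdot m=j$ with $j\ge1$. Such a hyperplane meets the physical region. Hence $P$ is a polynomial. In particular, for regular $\theta$ it is a constant whenever $\sum_i\deg f_i=\delta$.

### 5.5. Other values of the FI parameter

Let $\theta$ range over a connected component of the regular set, on which $\Omega$ is constant, and let $\zeta$ be arbitrary. The function $F=\mathcal D/\mathcal G$ is holomorphic in $t$ and in $m$ in the physical region.

At $\zeta=\zeta_0$ it is an exponential times a polynomial of degree at most $L=\sum_i\deg f_i-\delta$. So at $\zeta_0$ it has two properties:

1. Its $m$-derivatives of all orders span a space of dimension bounded in terms of $L$ and $k$.
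2. The Taylor series of $F(m+y)F(m-y)$ in $y$ has no terms of degree above $2L$.

Each property is expressed by the vanishing of holomorphic functions of $t$. The slice $\zeta=\zeta_0$ is a maximal totally real subspace, so both hold for all $\zeta$.

The first property makes $F$ a finite sum of polynomials times exponentials. The second allows only one exponential and bounds the degree by $L$. Applying the same argument to the sum of the determinants for two choices of operators shows that $b$ is common to them. This completes the proof of III.

## 6. Examples

### 6.1. $SU(2)$ with three doublets

We measure weights in units of the fundamental weight. Then $\nabla=[-\frac32,\frac32]$, the theta angle $\theta=0$ is regular, and $\Omega=\{0\}$. The invariants are three free mesons, so $H=\prod_{a<a'}(1-x_ax_{a'})^{-1}$ and $\delta=0$.

Result III gives the mass dependence of $\langle\mathcal W_0|1\rangle$ up to a constant and an exponential. It agrees with the continuous dual Hahn integral

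$$
\langle\mathcal W_0|1\rangle=\prod_{a<a'}\Gamma(m_a+m_{a'}).
$$

Result II then gives

$$
\langle1|1\rangle=c\prod_{a<a'}\frac{\Gamma(m_a+m_{a'})}{\Gamma(1-m_a-m_{a'})}.
$$

This is the sphere partition function of three free fields, as expected from confinement [20].

Result I extends the agreement to all branes. For example, the doublet Wilson line is outside the window, and its integral over $i\mathfrak t$ diverges. Its module of covariants has three generators and one relation, so

$$
\langle\mathcal W_1|1\rangle=(x_1+x_2+x_3-x_1x_2x_3)\prod_{a<a'}\Gamma(m_a+m_{a'}).
$$

This is the partition function of the corresponding two-term complex on the meson space.

### 6.2. $SU(2)$ with arbitrary matter

Zero weights only contribute overall factors, so we omit them. Write $\prod_j(1-x_jz^{w_j})=\prod_{i=1}^n(1-y_iz)(1-y_i/z)$. The window has $N=\lceil n/2\rceil-1$ elements.

By the Andréief and Weyl integration formulas, $\det H$ is the Hilbert series of the $USp(2N)$ invariants of $n$ vectors. These invariants are free for $n=2N+1$ and satisfy one Pfaffian relation for $n=2N+2$. Thus

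$$
\det H=\prod_{i<j}\frac1{1-y_iy_j}\times
\begin{cases}1,&n\text{ odd},\\ 1-y_1\cdots y_n,&n\text{ even}.\end{cases}
$$

For a single multiplet of spin $5/2$ we have $n=9$ and $N=4$. The $y_i$ are $x$, its three cube roots and its five fifth roots. We find

$$
\det H=\frac1{(1-x^2)^3(1-x^4)(1-x^6)(1-x^8)},\qquad
\mathcal G=\Gamma(2m)^3\,\Gamma(4m)\,\Gamma(6m)\,\Gamma(8m).
$$

The sum rule (5.5) reads $6+4+6+8=4\cdot6$.

### 6.3. $SU(3)$ with two adjoints

This theory has no FI parameter, and $\theta=0$ is not regular. The zonotope is the convex hull of the Weyl orbit of $2\rho$, and the window consists of $\mathbf 1$, $\mathbf 3$ and $\bar{\mathbf 3}$. The center makes $H$ diagonal. With fugacities $x$ and $y$, its entries are the known Hilbert series for two traceless $3\times3$ matrices [21]:

$$
\begin{aligned}
H_{\mathbf 1\mathbf 1}&=\frac{1+x^3y^3}{(1-x^2)(1-xy)(1-y^2)(1-x^3)(1-x^2y)(1-xy^2)(1-y^3)(1-x^2y^2)},\\
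H_{\mathbf 3\mathbf 3}=H_{\bar{\mathbf 3}\bar{\mathbf 3}}&=\frac1{(1-x)(1-y)(1-x^2)(1-xy)^2(1-y^2)(1-x^2y)(1-xy^2)} .
\end{aligned}
$$

Both are cyclotomic products, and each contributes $8$ to the sum rule, as required.

By I, the overlaps of any brane are fixed by three indices. By II, the sphere partition function is a sum of three terms. In III, the numerator $1+x^3y^3$ contributes $\Gamma(3m_1+3m_2)/\Gamma(6m_1+6m_2)$ to $\mathcal G$.

### 6.4. $U(N_c)$ with $N_F$ flavors

Take $N_F\ge N_c$ fundamentals and as many anti-fundamentals, with masses $m_a$ and $\tilde m_{a'}$, and let $\theta$ be regular. Then $N=\binom{N_F}{N_c}$.

By (2.4), $H$ is the $N_c$-th exterior power of the Toeplitz matrix of the $U(1)$ theory, whose determinant is $\prod_{a,a'}(1-x_a\tilde x_{a'})^{-1}$. Hence

$$
\mathcal G=\prod_{a,a'}\Gamma(m_a+\tilde m_{a'})^{\binom{N_F-1}{N_c-1}},\qquad
\delta=\tfrac12\,N\,N_c(N_F-N_c).
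$$

The number $\delta$ is the total degree of the Schur polynomials that fit in an $N_c\times(N_F-N_c)$ rectangle. For these operators $P$ is independent of the masses, for every $\zeta$.

## Appendix A. Estimates

We use Stirling's formula in the form $\Gamma(s+a)/\Gamma(s+a')\sim s^{a-a'}$, which is uniform for $|\arg s|\le\pi-\epsilon$. Put $e=\operatorname{Re}(\xi+\eta)-1$. All constants are locally uniform in the parameters.

For $m\in\mathcal A_\varphi$ and $s\in e^{i\varphi}\mathbb R$,

$$
|\Gamma(\xi+s)\Gamma(\eta-s)|\le C(1+|s|)^{e}\,e^{-\pi|\operatorname{Im}s|}.\tag{A.1}
$$

To prove this for $\operatorname{Re}s\ge0$, write the left side as

$$
\left|\frac{\pi}{\sin\pi(\eta-s)}\,\frac{\Gamma(\xi+s)}{\Gamma(1-\eta+s)}\right|.
$$

For large $|s|$ the point $\eta-s$ stays away from the real axis. This is clear for $\varphi<\pi$. Near $\varphi=\pi$ it follows from $\operatorname{Im}\eta>0$ and $\operatorname{Im}s\le0$. So the sine is at least a constant times $e^{\pi|\operatorname{Im}s|}$ in modulus. The case $\operatorname{Re}s\le0$ is symmetric, and for bounded $s$ there are no poles.

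The same use of reflection puts the sine in the numerator for the reciprocal gamma functions. For all complex $s$ it gives

$$
|\Gamma(1-\xi-s)\Gamma(1-\eta+s)|^{-1}\le C(1+|s|)^{e}\,e^{\pi|\operatorname{Im}s|}.\tag{A.2}
$$

Let $\varphi<\pi$, $m\in\mathcal A_\varphi$ and $s\in e^{i\varphi}\mathbb R+\mathbb R_{\ge0}$. Then $|\arg s|\le\varphi$, and $\xi+s$ is never a non-positive integer. Hence

$$
|\Gamma(\xi+s)/\Gamma(1-\eta+s)|\le C(1+|s|)^{e}.\tag{A.3}
$$

Finally, let $\operatorname{Re}m_a$ range over a compact subset of $(0,\infty)$. For real $v$ and a suitable $K$,

$$
|\Gamma(iv+m_a)|\le Ce^{C|\operatorname{Im}m_a|}(1+|v|)^Ke^{-\pi|v|/2}.
$$

Integrating, we get for $\lambda\in\Omega$

$$
|\langle\mathcal W_\lambda|f\rangle|\le Ce^{C|\operatorname{Im}m|}.\tag{A.4}
$$

## Appendix B. Rationality of the bilinear form

The factors $\gamma$ cancel in (5.1). We may therefore work with the paired gamma functions and treat $(\xi,\eta)$ as independent, with very negative real parts. The plan is to identify (5.1) with an intersection number in twisted cohomology.

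### B.1. Two dual bases of cycles

Let

$$
U=\big\{Y=e^y\in(\mathbb C^*)^n:\ u(y)\in i\theta+2\pi i(\Lambda+\rho),\ \ Y_i\ne-1\text{ for all }i\big\}.
$$

This is an open subset of a coset of an algebraic subgroup. It is smooth and affine of pure dimension $d$, and it is closed in $(\mathbb P^1\setminus\{0,-1,\infty\})^n$. The form $\varpi$ descends to $U$. The $C_\mu$ and $F_\mu$ embed as closed submanifolds, and $U\cap(S^1)^n$ is the disjoint union of the $C_\mu$.

Compute the Euler characteristic of $U$ by inclusion and exclusion over the conditions $Y_i=-1$. Each non-empty intersection is a coset of an algebraic subgroup and meets $(S^1)^n$. It has the same Euler characteristic as its compact part. Hence

$$
\chi_{\rm top}(U)=\chi_c\big(U\cap(S^1)^n\big)=(-1)^d\,|\Omega_T| .
$$

Choose a smooth projective compactification $j:U\to X$ that maps to $(\mathbb P^1)^n$ and has a simple normal crossing boundary $S$. Since

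$$
\Psi=\prod_i\Big(\frac{Y_i}{1+Y_i}\Big)^{\xi_i}\Big(\frac1{1+Y_i}\Big)^{\eta_i},
$$

the residue of $d\log\Psi$ along a component $S_l$ is an integral linear form $\varrho_l(\xi,\eta)$. It is nonzero, because some $Y_i$ equals $0$, $-1$ or $\infty$ on $S_l$.

Take $(\xi,\eta)$ with no $\varrho_l$ an integer, and let $\mathcal L$ be the local system defined by $\Psi$. We use two standard facts [22,23], which are collected in [24, §2.1].

* One has $j_!\mathcal L\simeq Rj_*\mathcal L$, and the logarithmic de Rham complex twisted by any multiple of $S$ computes it. Ordinary and locally finite homology therefore agree. They are concentrated in degree $d$ and have dimension $|\chi_{\rm top}(U)|$. The same holds for the dual local system.
* The *twisted period relation* holds. For algebraic $d$-forms $\omega,\omega'$ on $U$, the intersection number $\langle\omega,\omega'\rangle$ equals the product of the periods of $\Psi\omega$ and $\Psi^{-1}\omega'$, contracted with the inverse intersection matrix of the two bases of cycles.

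The cycles $C_\mu$ and $F_{\mu'}$ meet in $U$ only if $\mu=\mu'$, and then transversally at $y_\mu$. Their closures do not meet on $S$. Indeed, a boundary point of $C_\mu$ has some $Y_i=-1$, and this never happens on the closure of $F_{\mu'}$.

The intersection matrix is thus a constant sign times the identity. By the dimension count, both families are bases, and

$$
\langle\omega,\omega'\rangle\doteq\sum_{\mu\in\Omega_T}\int_{C_\mu}\Psi\omega\int_{F_\mu}\Psi^{-1}\omega' .\tag{B.1}
$$

The periods in (B.1) are the ordinary convergent integrals. To check this, first consider a component $S_l$ meeting the closure of $C_\mu$. All $Y_i$ are units near that closure, so $\varrho_l$ is a non-positive combination of the $\xi_i+\eta_i$, and $\operatorname{Re}\varrho_l\gg0$. Near the closure of $F_\mu$, the functions $Y_i/(1+Y_i)$ and $1/(1+Y_i)$ are regular, so there $\operatorname{Re}(-\varrho_l)\gg0$.

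A compactly supported representative of $\omega$ or $\omega'$ differs from it by the twisted differential of a smooth form with poles of fixed order on $S$. By these inequalities, Stokes' theorem produces no boundary term.

### B.2. Rationality and degree

The intersection number can be computed algebraically in a family, as in [24, §2.2]. Introduce a variable $\hbar$, and let $\mathbb A$ be $\mathbb C[\hbar,\xi,\eta]$ with all $\varrho_l+k\hbar$, $k\in\mathbb Z$, inverted. Consider the complexes

$$
\mathcal N_k^\pm=\big(\Omega_X^\bullet(\log S)(kS)\otimes\mathbb A,\ \ \hbar\,d\pm d\log\Psi\wedge\big).
$$

The inclusions $\mathcal N^\pm_{k-1}\to\mathcal N^\pm_k$ are quasi-isomorphisms. This is because the quotient for one boundary component is contracted by the residue homotopy, with a scalar $\pm\varrho_l-k\hbar$ that is invertible in $\mathbb A$.

For $k$ large, $\omega$ defines a class in $\mathbb H^d(\mathcal N^+_k)\simeq\mathbb H^d(\mathcal N^+_{-k-1})$, and $\omega'$ defines one in $\mathbb H^d(\mathcal N^-_k)$. Their cup product, followed by the trace on $H^d(X,\Omega_X^d)$, is an element of $\mathbb A$. At $\hbar=1$ it specializes to $(2\pi i)^{-d}\langle\omega,\omega'\rangle$, up to sign.

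Give $\hbar,\xi,\eta$ degree $1$ and give $p$-forms degree $-p$. All these maps then preserve degree, and the resulting element of $\mathbb A$ is homogeneous of degree $-d$. So $\langle\omega,\omega'\rangle$ is rational of degree at most $-d$, with denominators $\varrho_l+k$.

We now apply this to (5.1). Replacing $(\xi,\eta)$ by $(1-\xi,1-\eta)$ turns $\Psi$ into $\Psi^{-1}\prod_iY_i(1+Y_i)^{-2}$. Integer shifts of $\xi$ multiply $\Psi$ by regular functions on $U$.

By (3.2) and the shift rule of Section 3.2, $I(h,h')$ is therefore a combination of expressions (B.1). The gamma prefactors combine into polynomials, beginning with $\prod_i(1-\xi_i-\eta_i)$ for $h=h'=1$. The coefficients have degree at most $\deg h+\deg h'+n$. Hence $I$ is rational in $(\xi,\eta)$, of degree at most $\deg h+\deg h'+r$.

It remains to restrict to the masses $m$. The function $I$ is holomorphic where all $\operatorname{Re}\xi_i$ and $\operatorname{Re}\eta_i$ are very negative. A hyperplane $\varrho_l+k=0$ with coefficients of both signs meets that region, so it cannot be a pole. The remaining denominators have coefficients of one sign, and they stay of degree one under the substitutions $(m_j+l)/q_j$. The restriction is therefore rational in $m$ and satisfies the same degree bound.
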